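\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{{\overline{\gamma}}}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\spa}{span}

\begin{document}

\title{Sibling swaps and stationary systems on a homogeneous tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alpay and Volok proved that the causal stationary operators on a homogeneous
tree are exactly the bounded operators given by a power series in the upward
shift, with coefficients in a certain commutative $C^*$-algebra. We give a
short, self-contained proof. It consists in applying an operator to a signal
supported at two sibling nodes and exchanging subtrees. Cauchy's formula and
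the description of Schur multipliers are then recovered.
\end{abstract}

\maketitle

\section{Introduction}
Our aim is to simplify the passage from stationary systems on a homogeneous
tree to time-varying systems in discrete time. Stationary multiscale systems
come from the work of Basseville, Benveniste, Nikoukhah and Willsky (see
\cite{BNW}). Alpay and Volok showed in \cite[Theorem 4.3]{AV} that the causal
ones are power series in a single isometry, with coefficients in a copy of
$\ell_\infty$. We take this to be the main theorem of \cite{AV}: it is what
carries the point evaluation and the Hardy space of Alpay, Dewilde and Dym
\cite{ADD} over to the tree. It is proved below, at full strength, as
Theorem~\ref{main}.

The proof in \cite{AV} expands an arbitrary operator in a non-commutative
series of Cuntz shifts, determines the orbits of the translation group on all
pairs of nodes, regroups the series along these orbits, and extracts the
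coefficients through a point-wise limit. We need none of these steps. They are
replaced by one observation (Lemma~\ref{key}). Feed a stationary system with
the signal equal to $1$ and $-1$ at two siblings. The output is odd under the
exchange of these siblings and even under every exchange beneath them. If it
also has zero sum on each family of siblings, it must be a multiple of the
input.

The paper is arranged as follows. Section~\ref{s2} contains the definitions
and the orthogonal decomposition of $\ell_2(\T)$, which we retain from
\cite{AV} and prove again. Section~\ref{s3} carries out the observation above,
and Section~\ref{s4} deduces the theorem, together with the description of all
stationary systems in \cite[Theorem 3.7]{AV}. Section~\ref{s5}, which is not
needed for the proof, recovers Cauchy's formula and the criterion for Schur
multipliers. No result of the cited papers is assumed.

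Several related works should be mentioned. The Cuntz expansion is developed
further in \cite{ADV}. Hecke algebras of groups fixing a boundary point are
computed from double cosets in \cite{BLRW}, and the kernels attached to the
orbits on pairs are expressed through the upward shift in \cite{HSS}. This
point of view avoids the Cuntz shifts, but it still requires all the orbits
and, for a general bounded operator, the point-wise limit.
Lemma~\ref{key} says that a certain representation is irreducible. That fact
is not new: it is implicit in \cite{AV}, and the irreducible representations
of the group preserving each horocycle were classified by Nebbia \cite{N}. Our
test signals are Haar wavelets, whose role as eigenvectors is known in $p$-adic
analysis \cite{K} and for finite trees (see \cite{E}). Testing a vector against
a transposition is a classical device for symmetric groups (see \cite{J}). The
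contribution here is the direct proof which these ideas yield.

\section{Multiscale systems}
\label{s2}
Let $\T$ be a tree in which each node has $q+1$ neighbors, $q\ge2$, and fix a
boundary point. The neighbor of $t$ in the direction of that point is its
parent $p(t)$; the other $q$ neighbors are its children. Distinct children of
one node are called siblings. We write $\T_t$ for the subtree formed by $t$ and
its descendants. Fix a level function $h:\T\to\mathbb Z$ with
$h(p(t))=h(t)-1$. Its level sets are the horocycles, and the relation
$s\preceq t$ of \cite{AV} means $h(s)\le h(t)$.

The space $\ell_2(\T)$ has scalar product $[\cdot,\cdot]$ and standard basis
$(\chi_t)$, and $\mathbf X(\T)$ is its algebra of bounded operators. A
primitive translation is an automorphism $\tau$ of $\T$ with
$h(\tau(t))=h(t)+1$ for all $t$. The primitive translations generate a group
$\mathbf A(\T)$, which acts unitarily by $\tau\chi_t=\chi_{\tau(t)}$.

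\begin{definition}
An operator $S\in\mathbf X(\T)$ is stationary if it commutes with
$\mathbf A(\T)$. It is causal if, for each $j\in\mathbb Z$, it preserves the
space of signals supported in $\{t:h(t)\ge j\}$. The algebra of operators with
both properties is denoted by $\mathbf U(\T)$.
\end{definition}

Stationarity says that
$[S\chi_{\tau(u)},\chi_{\tau(t)}]=[S\chi_u,\chi_t]$ for $\tau\in\mathbf A(\T)$,
and causality says that $[S\chi_u,\chi_t]=0$ for $h(t)<h(u)$. Hence both
properties pass to strong limits, and even to point-wise limits (those for
which $(S_Nf)(t)\to(Sf)(t)$ for all $f$ and $t$).

The upward shift operator $\g$ and its adjoint $\gamma$ are given by
\[
(\g f)(t)=q^{-1/2}f(p(t)),\qquad \gamma\chi_t=q^{-1/2}\chi_{p(t)},
\]
and $\gamma\g=I$. An element of $\mathbf A(\T)$ changes $h$ by a constant and so
commutes with $p$. Therefore $\g$ and $\gamma$ are stationary. The operator
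$\omega_0=I-\g\gamma$ is the orthogonal projection onto
\[
\W=\ker\gamma=\Bigl\{f\in\ell_2(\T):\sum_{p(t)=v}f(t)=0
\text{ for every }v\in\T\Bigr\}.
\]
For $m,n\in\mathbb Z_+=\{0,1,\ldots\}$ put
\begin{equation}\label{units}
E_{m,n}=\g^m\omega_0\gamma^n=\g^m\gamma^n-\g^{m+1}\gamma^{n+1},
\qquad \omega_n=E_{n,n}.
\end{equation}
The operator $E_{m,n}$ is stationary. It takes signals on level $j$ to signals
on level $j+m-n$, so it is causal if $m\ge n$. From $\gamma\g=I$ and
$\gamma\omega_0=\omega_0\g=0$ we get
\[
E_{m,n}E_{k,l}=\delta_{n,k}E_{m,l},\qquad E_{m,n}^*=E_{n,m}.
\]
In particular, the $\omega_n$ are mutually orthogonal projections, and
\begin{equation}\label{mass}
\|\omega_n\chi_t\|^2=\|\gamma^n\chi_t\|^2-\|\gamma^{n+1}\chi_t\|^2
=\frac{q-1}{q^{n+1}}.
\end{equation}
These numbers add up to $1$, so the projection $\sum_n\omega_n$ fixes every
$\chi_t$. Thus
\begin{equation}\label{wold}
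\sum_{n=0}^\infty\omega_n=I\quad\text{in the strong operator topology.}
\end{equation}
This is the Wold decomposition of $\g$.

\section{Sibling swaps}
\label{s3}
The following lemma contains all we need to know about the translation group.

\begin{lemma}\label{swap}
For any siblings $a,b$ there is $\theta_{a,b}\in\mathbf A(\T)$ which exchanges
$a$ and $b$ and fixes every node outside $\T_a\cup\T_b$. Moreover,
$\mathbf A(\T)$ is transitive on ordered pairs of siblings.
\end{lemma}

\begin{proof}
Given $t$, choose a path $(v_j)_{j\in\mathbb Z}$ through $t$ with
$p(v_{j+1})=v_j$. Deleting its edges leaves isomorphic trees rooted at the
$v_j$: in each, the root has $q-1$ children and every other node has $q$. So
$v_j\mapsto v_{j+1}$ extends to a primitive translation $\tau$, which takes
$p(t)$ to $t$. Since $\T$ is connected, $\mathbf A(\T)$ is transitive on nodes.

Let $\theta_{a,b}$ act by an isomorphism of rooted trees from $\T_a$ onto
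$\T_b$, by its inverse on $\T_b$, and as the identity elsewhere. This
automorphism preserves $h$. Hence $\theta_{a,b}\tau$ is a primitive translation
and $\theta_{a,b}=(\theta_{a,b}\tau)\tau^{-1}\in\mathbf A(\T)$. To take $(a,b)$
to another pair of siblings $(a',b')$, move $a$ to $a'$ and then, if necessary,
swap the image of $b$ with $b'$.
\end{proof}

\begin{lemma}\label{key}
A stationary operator $A$ with $A\W\subset\W$ acts on $\W$ as a scalar.
\end{lemma}

\begin{proof}
Take siblings $a,b$ and set $e=\chi_a-\chi_b\in\W$ and $g=Ae\in\W$. Since
$\theta_{a,b}e=-e$, we have $\theta_{a,b}g=-g$. Thus $g(b)=-g(a)$, and $g$
vanishes outside $\T_a\cup\T_b$.

Let $c$ be a proper descendant of $a$ or $b$. For each sibling $d$ of $c$, the
swap $\theta_{c,d}$ fixes $e$ and hence $g$, so $g(d)=g(c)$. As $g$ has zero sum
over the children of $p(c)$, it follows that $g(c)=0$.

We have shown that $Ae=\lambda e$ with $\lambda=g(a)$. By stationarity and
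Lemma~\ref{swap}, this holds with the same $\lambda$ for every pair of
siblings. The differences $\chi_a-\chi_b$ span a dense subspace of $\W$, and
the lemma follows.
\end{proof}

\section{Stationary multiscale systems and power series}
\label{s4}
We first apply Lemma~\ref{key} to each block of an operator with respect to
\eqref{wold}.

\begin{proposition}\label{blocks}
An operator $S\in\mathbf X(\T)$ is stationary if and only if there are complex
numbers $s_{m,n}$ such that
\begin{equation}\label{block}
\omega_mS\omega_n=s_{m,n}E_{m,n},\qquad m,n\in\mathbb Z_+.
\end{equation}
Such an operator is causal if and only if $s_{m,n}=0$ for $m<n$.
\end{proposition}

\begin{proof}
If $S$ is stationary, so is $E_{0,m}SE_{n,0}$. This operator has range in $\W$
and vanishes on $\W^\perp$, so Lemma~\ref{key} gives
\[
E_{0,m}SE_{n,0}=s_{m,n}\omega_0.
\]
Multiplying by $E_{m,0}$ on the left and by $E_{0,n}$ on the right, we obtain
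\eqref{block}. If $S$ is also causal and $m<n$, then $E_{0,m}SE_{n,0}$ takes a
sibling difference $\chi_a-\chi_b$ to a signal supported on levels greater than
$h(a)$. This forces $s_{m,n}=0$.

Conversely, assume \eqref{block} and put $P_N=\omega_0+\cdots+\omega_N$. By
\eqref{wold}, $S$ is the strong limit of
\begin{equation}\label{approx}
P_NSP_N=\sum_{m,n=0}^Ns_{m,n}E_{m,n}.
\end{equation}
These operators are stationary, and they are causal if $s_{m,n}=0$ for $m<n$.
\end{proof}

The constants of the theory form the commutative $C^*$-algebra
\[
\mathbb K=\Bigl\{\mathbf c=\sum_{n=0}^\infty c_n\omega_n:\
c_n\in\mathbb C,\ \sup_n|c_n|<\infty\Bigr\},
\qquad \overline{\mathbf c}=\mathbf c^*,
\]
where the sums converge strongly. A sequence $S_N$ converges row-wise to $S$ if
$\|\omega_m(S_N-S)\|\to0$ for each $m$. We can now prove the theorem of Alpay
and Volok.

\begin{theorem}\label{main}
An operator $S\in\mathbf X(\T)$ belongs to $\mathbf U(\T)$ if and only if it is
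the sum of a row-wise convergent series
\begin{equation}\label{series}
S=\sum_{k=0}^\infty\g^k\mathbf s_k,\qquad \mathbf s_k\in\mathbb K.
\end{equation}
The coefficients are then unique, $\|\mathbf s_k\|\le\|S\|$, and for all
$n,k\in\mathbb Z_+$ and $t\in\T$
\begin{gather}
\omega_n\mathbf s_k=\gamma^k\omega_{n+k}S\omega_n,\label{coef}\\
\sum_{j=0}^\infty\overline{\mathbf s}_j\mathbf s_j\omega_n
=\frac{q^{n+1}}{q-1}\|S\omega_n\chi_t\|^2\omega_n.\label{energy}
\end{gather}
\end{theorem}

\begin{proof}
Write an arbitrary sequence in $\mathbb K$ as
$\mathbf s_k=\sum_ns_{n+k,n}\omega_n$. Since $\g^k\omega_n=E_{n+k,n}$, the
operator $\omega_m\g^k\mathbf s_k$ equals $s_{m,m-k}E_{m,m-k}$ for $k\le m$ and
vanishes for $k>m$. So each row of the series terminates, and \eqref{series}
means precisely that
\[
\omega_mS=\sum_{n=0}^ms_{m,n}E_{m,n},\qquad m\in\mathbb Z_+.
\]
By \eqref{wold}, this is \eqref{block} with $s_{m,n}=0$ for $m<n$. Numbers
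satisfying \eqref{block} obey $|s_{m,n}|\le\|S\|$, so they always define
elements $\mathbf s_k\in\mathbb K$ of norm at most $\|S\|$. The equivalence now
follows from Proposition~\ref{blocks}.

Both sides of \eqref{coef} equal $s_{n+k,n}\omega_n$, and this formula gives
uniqueness. Finally,
\[
S\omega_n\chi_t=\sum_{j=0}^\infty\omega_{n+j}S\omega_n\chi_t
=\sum_{j=0}^\infty s_{n+j,n}\,\g^j\omega_n\chi_t
\]
is an orthogonal sum. By \eqref{mass} its squared norm is
$(q-1)q^{-n-1}\sum_j|s_{n+j,n}|^2$, which is \eqref{energy}.
\end{proof}

The next statement is a step toward Theorem~\ref{main} in \cite{AV}. Here it is
a by-product, with a stronger mode of convergence.

\begin{corollary}
The stationary operators form the point-wise closure in $\mathbf X(\T)$ of
$\spa\{\g^m\gamma^n:m,n\ge0\}$, and $\mathbf U(\T)$ is the point-wise closure of
$\spa\{\g^m\gamma^n:m\ge n\ge0\}$. In both cases each $S$ is a strong limit of
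elements of the span with norm at most $\|S\|$.
\end{corollary}

\begin{proof}
The approximants are \eqref{approx}; they lie in the span by \eqref{units}.
Conversely, $\g^m\gamma^n$ is stationary, it is causal for $m\ge n$, and both
properties pass to point-wise limits.
\end{proof}

\section{Point evaluation and Schur multipliers}
\label{s5}
For completeness we derive Theorems 5.3 and 6.2 of \cite{AV}. The two proofs
below are the usual reproducing kernel arguments, as in \cite{ADD,AV}.

By \eqref{wold}, the map $\delta_n\otimes w\mapsto\g^nw$ identifies
$\ell_2(\mathbb Z_+)\otimes\W$ with $\ell_2(\T)$. Proposition~\ref{blocks} then
says that $\mathbf U(\T)$ consists of the operators $(s_{m,n})\otimes I$, where
$(s_{m,n})$ is a bounded lower triangular operator on $\ell_2(\mathbb Z_+)$. The
coefficient $\mathbf s_k$ is its $k$-th subdiagonal.

Let $\mathbb K_2\subset\mathbb K$ be the Hilbert space of constants with
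$\|\mathbf c\|_2^2=\sum_n|c_n|^2<\infty$. The Hardy space $\mathbf H_2(\T)$
consists of the series $F=\sum_j\g^j\mathbf f_j$ with
$\sum_j\|\mathbf f_j\|_2^2<\infty$, and its scalar product is
$[F,G]=\sum_j[\mathbf f_j,\mathbf g_j]$. It corresponds to the lower triangular
Hilbert--Schmidt matrices. It is therefore a Hilbert space contractively
contained in $\mathbf U(\T)$, on which $\mathcal M_S:F\mapsto SF$ is bounded for
every $S\in\mathbf U(\T)$.

For $\mathbf c\in\mathbb K$ put
\[
\mathbf c^{(j)}=\sum_{n=0}^\infty c_{n+j}\omega_n,\qquad
\mathbf c^{[0]}=I,\qquad
\mathbf c^{[j]}=\mathbf c\,\mathbf c^{(1)}\cdots\mathbf c^{(j-1)}.
\]
Then $\mathbf c\g^j=\g^j\mathbf c^{(j)}$ and
$(\g\mathbf c)^j=\g^j\mathbf c^{[j]}$. Let $\mathbb D(\T)$ be the set of
$\mathbf c\in\mathbb K$ with $\limsup_j\|\mathbf c^{[j]}\|^{1/j}<1$. For
$\mathbf c\in\mathbb D(\T)$ and $S\in\mathbf U(\T)$ define
\[
S(\mathbf c)=\sum_{j=0}^\infty\mathbf c^{[j]}\mathbf s_j\in\mathbb K,\qquad
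K_{\mathbf c}=\sum_{j=0}^\infty\g^j\overline{\mathbf c}^{[j]}
=(I-\g\,\overline{\mathbf c})^{-1}\in\mathbf U(\T).
\]
Both series converge absolutely in norm. If $S\in\mathbf H_2(\T)$, the first
converges absolutely in $\mathbb K_2$.

\begin{theorem}[Cauchy's formula]\label{cauchy}
For $F\in\mathbf H_2(\T)$, $\mathbf c\in\mathbb D(\T)$ and
$\mathbf k\in\mathbb K_2$,
\[
[F(\mathbf c),\mathbf k]=[F,K_{\mathbf c}\mathbf k].
\]
\end{theorem}

\begin{proof}
Both sides equal $\sum_j[\mathbf f_j,\overline{\mathbf c}^{[j]}\mathbf k]$.
\end{proof}

\begin{theorem}
Let $S\in\mathbf U(\T)$. Then $\|\mathcal M_S\|\le1$ if and only if the kernel
\[
\mathcal K_S(\mathbf c,\mathbf d)=\sum_{j=0}^\infty\mathbf c^{[j]}
\bigl(I-S(\mathbf c)\overline{S(\mathbf d)}\bigr)^{(j)}
\overline{\mathbf d}^{[j]}
\]
is positive, that is,
$\sum_{i,l}[\mathcal K_S(\mathbf c_i,\mathbf c_l)\mathbf k_l,\mathbf k_i]\ge0$
for all finite families $\mathbf c_i\in\mathbb D(\T)$ and
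$\mathbf k_i\in\mathbb K_2$.
\end{theorem}

\begin{proof}
For $\mathbf f\in\mathbb K_2$ we have
$S\g^j\mathbf f=\sum_i\g^{i+j}\mathbf s_i^{(j)}\mathbf f$. Since
$\mathbf c^{[i+j]}=\mathbf c^{[j]}(\mathbf c^{[i]})^{(j)}$, its value at
$\mathbf c$ is $\mathbf c^{[j]}S(\mathbf c)^{(j)}\mathbf f$. By
Theorem~\ref{cauchy}, the $j$-th coefficient of
$\mathcal M_S^*(K_{\mathbf c}\mathbf k)$ is therefore
$\overline{\mathbf c}^{[j]}\overline{S(\mathbf c)}^{(j)}\mathbf k$. For
$G=\sum_iK_{\mathbf c_i}\mathbf k_i$ this gives
\[
\|G\|_2^2-\|\mathcal M_S^*G\|_2^2
=\sum_{i,l}[\mathcal K_S(\mathbf c_i,\mathbf c_l)\mathbf k_l,\mathbf k_i].
\]
It remains to see that such $G$ are dense. If $F$ is orthogonal to all of them,
then $\sum_jz^j\mathbf f_j=F(zI)=0$ for every complex $z$ with $|z|<1$, and so
$F=0$.
\end{proof}

\end{document}
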